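\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\qed{\hfill \rule{4pt}{7pt}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\parskip 8pt

\begin{center}
{\Large\bf Families of Sets Whose Tightest Clusters Are Intersecting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $k\geq d\geq 3$ and $n\geq \frac{dk}{d-1}$, and let $\F$ be a family of
$k$-subsets of an $n$-element set. It is known that
$|\F|\leq\binom{n-1}{k-1}$ if any $d$ members of $\F$ whose union has at most
$2k$ elements have a common element. We show that $2k$ can be replaced by
$\frac{dk}{d-1}+C_d\log\frac nk$, where $C_d$ depends only on $d$. The complete
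star remains the only extremal family, and it is enough to exclude simplices
with such a small union. Whenever the new threshold is below $2k$, its
logarithmic term has the best possible order. This strengthens the theorems of
Chen, Liu and Wang, of Currier, and of Wu and Feng. It also extends a theorem of
Lifshitz from $k$ linear in $n$ to $k$ logarithmic in $n$.
\end{abstract}

\noindent{\bf Keywords:} Clusters of subsets, simplex, coupling, relative
entropy, Erd\H{o}s-Ko-Rado Theorem

\noindent{\bf AMS Classification}: 05D05.

\section{Introduction}

The subject of this paper is how far the hypothesis of the
Erd\H{o}s-Ko-Rado theorem can be relaxed when only sets with a small union are
required to intersect. Our first result is a construction which limits such a
relaxation. Our second and main result shows that, for a fixed number of sets,
this limit is attained up to a constant factor in the second-order term.

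We write $[n]=\{1,\ldots,n\}$, and $\binom Vk$ for the family of all $k$-subsets
of $V$. The density of $\HH\subseteq\binom Vk$ is
$\mu(\HH)=|\HH|/\binom{|V|}{k}$. A complete star consists of all $k$-subsets
containing a fixed element. Logarithms are natural.

Frankl \cite{frankl} extended the Erd\H{o}s-Ko-Rado theorem \cite{ekr}, which is
the case $d=2$ below, to any number of sets.

\begin{theorem}[Frankl]\label{t-frankl}
Let $d\geq2$ and $n\geq dk/(d-1)$. If any $d$ members of
$\F\subseteq\binom{[n]}k$, not necessarily distinct, have a common element, then
$|\F|\leq\binom{n-1}{k-1}$.
\end{theorem}

Following Chen, Liu and Wang \cite{clw}, we call $d$ distinct $k$-sets a
$(d,c)$-cluster if their union has at most $ck$ elements. The cluster is
intersecting if the $d$ sets have a common element. Katona asked for the largest
family in which all $(3,c)$-clusters are intersecting. For $c=2$ the answer was
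found by Frankl and F\"uredi \cite{ff} for large $n$, and by Mubayi
\cite{mubayi} for all $n\geq 3k/2$. The main theorem of \cite{clw} contains
Mubayi's result.

\begin{theorem}[Chen, Liu and Wang]\label{t-clw}
Let $k\geq d\geq3$ and $n\geq dk/(d-1)$. If all $(d,\frac{d+1}2)$-clusters of
$\F\subseteq\binom{[n]}k$ are intersecting, then $|\F|\leq\binom{n-1}{k-1}$, and
only a complete star attains this bound.
\end{theorem}

Mubayi conjectured that $\frac{d+1}2$ can be replaced by $2$, and Currier
\cite{currier-a} proved it. One can weaken the hypothesis further. A
$(d-1)$-simplex consists of $d$ sets with no common element, any $d-1$ of which
have a common element. Chv\'atal \cite{chvatal} conjectured that it suffices to
exclude these simplices, and this was recently proved by Huang \cite{huang}.
Keevash and Mubayi \cite{km} proposed a common strengthening of the two
conjectures. After work of Lifshitz \cite{lifshitz} and Currier \cite{currier-b},
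it was settled by Wu and Feng \cite{wf}.

\begin{theorem}[Wu and Feng]\label{t-wf}
Let $k\geq d\geq3$ and $n\geq dk/(d-1)$. If no $(d,2)$-cluster of
$\F\subseteq\binom{[n]}k$ is a $(d-1)$-simplex, then
$|\F|\leq\binom{n-1}{k-1}$, and only a complete star attains this bound.
\end{theorem}

Frankl and F\"uredi \cite{ff} showed that the constant $2$ cannot be lowered when
$k$ is at most a small multiple of $\log n$. On the other hand, the only obvious
obstruction for larger $k$ is that $d$ sets with no common element cover at least
$dk/(d-1)$ elements. Lifshitz \cite{lifshitz} asked for which parameters the star
is extremal. He suggested that values $c<2$ become possible once $k$ exceeds a
large multiple of $\log n$, and he proved the following for $k$ linear in $n$.

\begin{theorem}[Lifshitz]\label{t-lif}
Let $d\geq3$, $\zeta>0$, $n>n_0(d,\zeta)$ and
$\zeta n\leq k\leq(\frac{d-1}d-\zeta)n$. If all
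$(d,\frac d{d-1}+\zeta)$-clusters of $\F\subseteq\binom{[n]}k$ are intersecting,
then $|\F|\leq\binom{n-1}{k-1}$, and only a complete star attains this bound.
\end{theorem}

For $k=o(n)$ we know of no earlier result of this kind with $c<2$. Let
$s_d(n,k)$ be the least integer $s$ such that $|\F|\leq\binom{n-1}{k-1}$ whenever
all $(d,s/k)$-clusters of $\F\subseteq\binom{[n]}k$ are intersecting. We prove
that, for all $k\geq d\geq3$ and $n\geq dk/(d-1)$,
\begin{equation}\label{e-summary}
\frac{d-2}{d-1}\min\Big\{k,\Big\lfloor\frac13\log\frac nk\Big\rfloor\Big\}
\leq s_d(n,k)-\frac{dk}{d-1}
\leq\min\Big\{\frac{d-2}{d-1}\,k,\ C_d\log\frac nk\Big\}.
\end{equation}
In particular, for fixed $d$ and $k\to\infty$, we have
$s_d(n,k)\sim dk/(d-1)$ if and only if $\log n=o(k)$. The conclusion of Theorem
\ref{t-lif} holds as soon as $k\geq C_d\zeta^{-1}\log(n/k)$. In the range of
Theorem \ref{t-lif} itself, the excess $\zeta k$ in the size of the union is
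reduced to a constant.

Several ideas in the proof come from earlier work. We first approximate by a star
and then remove the error, as in \cite{km,lifshitz}, and we use upper shadows as
in \cite{lifshitz}. Chang, Liu and Liu \cite{cll-a,cll-b} studied
cross-intersecting families through a coupling at the bias $(d-1)/d$, comparisons
of upper shadows, and the Friedgut-Kalai-Naor theorem. All three appear below.
Coupling coordinates one at a time under the control of relative entropy goes back
to Marton \cite{marton}. Lemma \ref{l-dense} compares a local count with a least
eigenvalue, as Wu and Feng \cite{wf} do. What we add is a way of sampling $d$
members together so that all but $O(\log(n/k))$ elements of their union lie in
exactly $d-1$ of them.

\section{Families of Subsets with Tight Intersecting Clusters}

We begin with the lower bound in (\ref{e-summary}). We then state the main theorem
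and prove it through a sequence of lemmas. The construction is a truncated form of
the example of Frankl and F\"uredi \cite{ff}, and we claim no originality for it.

\begin{theorem}\label{t-lower}
Let $n>k\geq d\geq3$ and $m=\min\{k,\lfloor\frac13\log\frac nk\rfloor\}$. There is
a family $\F\subseteq\binom{[n]}k$ with $|\F|>\binom{n-1}{k-1}$ in which any $d$
members with no common element cover at least $\frac{dk}{d-1}+\frac{d-2}{d-1}m$
elements.
\end{theorem}

\noindent{\it Proof.} Fix $m$ disjoint blocks of size $a=\lceil n/(4k)\rceil$, and
let $\F$ consist of the $k$-sets meeting each block in exactly one element. If
$m=0$, then $\F=\binom{[n]}k$. If $m\geq1$, then $n>20k$, so the blocks fit in
$[n]$, and
\[
\mu(\F)=a^m\prod_{i=0}^{m-1}\frac{k-i}{n-i}
\prod_{i=0}^{k-m-1}\Big(1-\frac{m(a-1)}{n-m-i}\Big)
\geq\Big(\frac{ak}{en}\Big)^m\Big(1-\frac m{3k}\Big)^k
\geq(4e^{3/2})^{-m}>\frac kn .
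\]
In both cases $|\F|>\binom{n-1}{k-1}$. The union of $d$ members with no common
element contains at least two elements of each block. It also contains at least
$d(k-m)/(d-1)$ elements outside the blocks, since no element is covered more than
$d-1$ times. Adding these numbers gives the result. \qed

Our main result is as follows.

\begin{theorem}\label{t-main}
For every $d\geq3$ there is a constant $C_d$ with the following property. Let
$k\geq d$, $n\geq dk/(d-1)$ and
\[
c=\min\Big\{2,\ \frac d{d-1}+\frac{C_d}{k}\log\frac nk\Big\}.
\]
Suppose that no $(d,c)$-cluster of $\F\subseteq\binom{[n]}k$ is a $(d-1)$-simplex.
(This holds in particular if all $(d,c)$-clusters of $\F$ are intersecting.) Then
$|\F|\leq\binom{n-1}{k-1}$, and only a complete star attains this bound.
\end{theorem}

We do not determine the best value of $C_d$. Theorem \ref{t-wf} is used only when
$c=2$, where there is nothing new to prove.

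The first lemma deals with values of $n$ close to $dk/(d-1)$.

\begin{lemma}\label{l-dense}
Let $d\geq3$, $k\geq\max\{d,5\}$, $m=\lceil k/(d-1)\rceil$ and
$m\leq n-k\leq(1+\frac1{8d})m$. Suppose that any $d$ members of
$\F\subseteq\binom{[n]}k$, not necessarily distinct, that cover at most $k+m$
elements have a common element. Then $|\F|\leq\binom{n-1}{k-1}$, and only a
complete star attains this bound.
\end{lemma}

\noindent{\it Proof.} Put $u=m/k$ and $w=m/(n-k)$. Since
$\frac1{d-1}\leq u\leq\frac35$ and $1-w\leq\frac1{8d+1}$, we have
\begin{equation}\label{e-uw}
3(1-w)<u(1-u).
\end{equation}
Let $f$ be the indicator of $\F$ and let $\alpha=\mu(\F)$. Define
$Qf(A)=\E f((A\setminus X)\cup Y)$, where $X\subseteq A$ and
$Y\subseteq[n]\setminus A$ are independent uniform $m$-sets.

Fix $A\in\F$ and $Y$. Any $d-1$ sets $B\in\binom A{k-m}$ with $B\cup Y\in\F$ have
a common element. Otherwise $A$ and the sets $B\cup Y$ would violate the
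hypothesis. As $k\geq\frac{d-1}{d-2}(k-m)$, Theorem \ref{t-frankl} shows that
these sets $B$ have density at most $1-u$ in $\binom A{k-m}$. Hence, for the
uniform measure on $\binom{[n]}k$,
\begin{equation}\label{e-pairs}
\langle f,Qf\rangle\leq(1-u)\alpha .
\end{equation}

We recall the following facts about the Johnson scheme \cite{filmus-b}. The
functions on $\binom{[n]}k$ form an orthogonal sum of spaces $U_j$, where
$0\leq j\leq\min\{k,n-k\}$. The space $U_j$ is spanned by the functions
$\prod_{l=1}^j(1_{a_l\in A}-1_{b_l\in A})$ with all $a_l,b_l$ distinct. The sum
$U_0+U_1$ is the space of affine functions, and $Q$ acts on $U_j$ as a scalar
$\lambda_j$. Evaluating at a set $A$ which contains every $a_l$ and no $b_l$ gives
\[
\lambda_j=\E\prod_{l=1}^j(1-1_{a_l\in X}-1_{b_l\in Y}).
\]
Thus $\lambda_0=1$ and $\lambda_1=1-u-w$. For $j\geq2$ the product vanishes unless
$a_1,a_2\in X$ or one of $b_1,b_2$ is outside $Y$. So (\ref{e-uw}) yields
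$\lambda_j\geq-u^2-2(1-w)>\lambda_1$. Therefore
\[
\langle f,Qf\rangle\geq\alpha^2+\lambda_1\alpha(1-\alpha),
\]
with equality only if $f$ is affine. For $\alpha>0$, this and (\ref{e-pairs}) give
$1-\alpha\geq u/(u+w)=1-k/n$, which is the required bound.

If $\alpha=k/n$, then $f(A)=\sum_{x\in A}r_x$ for some reals $r_x$. Any two of
them differ by $0$ or $\pm1$, so $f(A)-|A\cap S|$ is constant for some
$S\subseteq[n]$. Since $f$ takes exactly two values and $2\leq k\leq n-2$, we have
$|S|\in\{1,n-1\}$. So $\F$ is a complete star or the complement of one. The latter
is impossible because $k/n>1/2$. \qed

We now fix the notation for the remaining values of $n$. Put
\[
p=\frac kn,\qquad q=\frac{d-1}d,\qquad L=\log\frac nk>\frac1d,\qquad
\sigma=\frac1{40d^2}.
\]
If $n-k>(1+\frac1{8d})\frac k{d-1}$, then
\begin{equation}\label{e-far}
(1+5\sigma)p\leq q,
\end{equation}
and we assume (\ref{e-far}) up to the end of Lemma \ref{l-local}. We choose the
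following constants in order. Each depends only on $d$.
\begin{itemize}
\item $R$ is so large that $d^2q^{(R-1)\sigma/2-1}\leq\frac12$, and
$\eta=2^{-R}/(4d^3)$.
\item $\eps\leq\min\{\sigma,\eta\}$ is a positive number small enough for the proof
of Lemma \ref{l-stab}.
\item $K$ is sufficiently large in terms of $d$, $R$ and $\eps$.
\end{itemize}
Let $M$ be a multiple of $d$ with $KL\leq pM\leq2KL$. Note that $pM\geq K/d$ is as
large as we wish. Set
\[
t=(2d+1)pM,\qquad \rho=\frac{\log((1-\eps)q)}{\log((1+\eps)p)} .
\]
By (\ref{e-far}) we have $(1+2\sigma)(1+\eps)p\leq(1-\eps)q$. Since
$(1-\eps)q>1/e$, it follows that $1/\rho\geq1+\log(1+2\sigma)\geq1+\sigma$. Also
$p^\rho\geq(1-\eps)q/(1+\eps)$. Hence
\begin{equation}\label{e-rho}
0<\rho\leq1-\frac\sigma2,\qquad p^\rho\geq q-2\eps\geq\frac12 .
\end{equation}

We need a consequence of the Kruskal-Katona theorem in the form given by Lov\'asz
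\cite[Problem 13.31]{lovasz}. This form states that, for real $x\geq a$ and for
$0\leq b\leq a$, the members of a family of $\binom xa$ sets of size $a$ contain at
least $\binom xb$ sets of size $b$.

\begin{lemma}\label{l-kk}
Let $\HH\subseteq\binom Vh$ and $|V|=N$, where $h+1\leq(1+\eps)pN$. Let $\ell$ be
an integer with $(1-\eps)qN\leq\ell\leq N$. Then a uniform $\ell$-subset of $V$
contains a member of $\HH$ with probability at least $\mu(\HH)^\rho$.
\end{lemma}

\noindent{\it Proof.} We may assume that $\HH\neq\emptyset$. Write
$|\HH|=\binom{N-r}{N-h}$ with $r$ real and $0\leq r\leq h$. Then
$\mu(\HH)=\prod_{i=h+1}^N(1-r/i)$. Applying Lov\'asz's bound to the complements of
the members of $\HH$, we see that the probability in question is at least
$\prod_{i=\ell+1}^N(1-r/i)$. The quantity $-i\log(1-r/i)$ is nonincreasing in $i$.
So this product is at least $\mu(\HH)^\tau$, where
\[
\tau=\frac{\sum_{i=\ell+1}^N1/i}{\sum_{i=h+1}^N1/i}
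\leq\frac{\log(N/\ell)}{\log((N+1)/(h+1))}\leq\rho .
\]
The lemma follows. \qed

Let $V=\{v_1,\ldots,v_N\}$ be an ordered set with $N\geq M$. We call
$\HH\subseteq\binom Vh$ {\it admissible} if $|h-pN|\leq3$ and $\mu(\HH)\geq p^R$.
A {\it run} on an admissible family $\HH$ produces random bits $z_1,\ldots,z_N$ as
follows. The current family is initially $\HH$. At step $j$, let $x_j$ be the
proportion of members of the current family which contain $v_j$.
\begin{itemize}
\item If $j\leq N-M$ and $|x_j-p|\leq\sigma p$, we {\it examine} $v_j$. We put
$\theta_j=x_j$ and take $z_j=1$ with probability $\theta_j$. We then keep in the
current family only the members $A$ with $1_{v_j\in A}=z_j$.
\item Otherwise we {\it postpone} $v_j$. We put $\theta_j=q$, take $z_j=1$ with
probability $\theta_j$, and leave the current family unchanged.
\end{itemize}
Let $Z=\{v_j:z_j=1\}$. Let $T$ be the set of postponed elements, and let
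$T^*=T\cap\{v_1,\ldots,v_{N-M}\}$. The members of the final current family agree
with $Z$ outside $T$. So their intersections with $T$ form a nonempty family
$\HH'\subseteq\binom T{h'}$ for some $h'$. The run {\it succeeds} if $h'\leq2pM$
and $Z$ contains a member of $\HH'$.

The next lemma shows that few elements are postponed before the last $M$ steps, and
that success is reasonably likely.

\begin{lemma}\label{l-run}
There is a constant $C_1$, depending only on $d$ and $R$, such that a run on any
admissible family $\HH$ satisfies $p\,\E|T^*|\leq C_1L$ and succeeds with
probability at least $\mu(\HH)^\rho-\eps$.
\end{lemma}

\noindent{\it Proof.} The run can be generated by choosing $A$ uniformly from
$\HH$, setting $z_j=1_{v_j\in A}$ at the examined elements, and using independent
coins at the postponed ones. Then $T$, $h'$ and $\HH'$ depend only on $A$, and
$h'=|A\cap T|$. Put
\[
y_j=\Pr\big[v_j\in A\mid A\cap\{v_1,\ldots,v_{j-1}\}\big],\qquad
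b_j=\frac{|A\cap\{v_j,\ldots,v_N\}|}{N-j+1}.
\]
Here $b_j$ is the corresponding conditional probability for the uniform measure on
$\binom Vh$. Let $D(y\|b)=y\log\frac yb+(1-y)\log\frac{1-y}{1-b}$. The chain rule
for relative entropy gives
\begin{equation}\label{e-chain}
\sum_j\E D(y_j\|b_j)=\log\frac1{\mu(\HH)}\leq RL .
\end{equation}

We first show that $b_j$ stays close to $p$. A hypergeometric variable $X$ satisfies
$\Pr[|X-\E X|\geq\lambda]\leq2\exp(-\lambda^2/(3\E X))$ for $0\leq\lambda\leq\E X$;
see \cite[Chapter 2]{jlr}. For a uniform $h$-subset of $V$, the number of its
elements among the last $i\geq M$ elements of $V$ is hypergeometric, with mean within
$3$ of $pi$. Let $\zeta=\eps/4$. This number differs from $pi$ by more than
$\zeta pi$ with probability at most $2e^{-\zeta^2pi/20}$. Conditioning on membership
in $\HH$ multiplies probabilities by at most $p^{-R}$. Since $pM\geq KL$ and
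$p\leq q$, for large $K$ we obtain
\begin{equation}\label{e-tail}
\sum_{j\leq N-M+1}\Pr[|b_j-p|>\zeta p]
\leq2p^{-R}\sum_{i\geq M}e^{-\zeta^2pi/20}
\leq80\zeta^{-2}p^{\zeta^2K/20-R-1}\leq\frac\eps4 .
\end{equation}

Consider the convex function $\varphi(y)=\max\{|y-p|-\sigma p/2,\,0\}$. Suppose that
$|b-p|\leq\sigma p/4$ and $\varphi(y)>0$. Then $|y-b|\geq\varphi(y)$ and
$|y-b|\geq\sigma p/4$, so $\max\{y,b\}\leq9|y-b|/\sigma$. It follows that
\[
D(y\|b)=\int_b^y\frac{y-s}{s(1-s)}\,ds\geq\frac{(y-b)^2}{2\max\{y,b\}}
\geq\frac\sigma{18}\varphi(y).
\]
Now $x_j$ is the conditional expectation of $y_j$ given the bits at the elements
examined before step $j$. By Jensen's inequality, (\ref{e-chain}), (\ref{e-tail})
and $\varphi\leq1$,
\[
\sum_{j\leq N-M}\E\varphi(x_j)\leq\sum_{j\leq N-M}\E\varphi(y_j)
\leq\frac{18RL}\sigma+1 .
\]
If $v_j\in T^*$, then $\varphi(x_j)\geq\sigma p/2$, and hence
$p+x_j\leq(1+6/\sigma)\varphi(x_j)$. Thus, with $C_1=(1+6/\sigma)(18R/\sigma+d)$,
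\begin{equation}\label{e-few}
\E\big(p|T^*|+|A\cap T^*|\big)=\E\sum_{v_j\in T^*}(p+x_j)\leq C_1L .
\end{equation}
This proves the first assertion.

By (\ref{e-few}) and Markov's inequality, $|A\cap T^*|\leq\eps pM/4$ except with
probability $4C_1/(\eps K)\leq\eps/4$. We combine this with the term $j=N-M+1$ of
(\ref{e-tail}). With probability at least $1-\eps/2$ we then have
\[
h'+1\leq(1+\eps)pM\leq(1+\eps)p|T| .
\]
Given $A$, the set $Z\cap T$ contains each element of $T$ independently with
probability $q$. As $|T|\geq M$, Chebyshev's inequality shows that
$|Z\cap T|\geq(1-\eps)q|T|$ with probability at least $1-\eps/2$. Conditioning on $A$
and $|Z\cap T|$ and applying Lemma \ref{l-kk}, we find that the run succeeds with
probability at least $\E\,\mu(\HH')^\rho-\eps$.

It remains to estimate this expectation. Each possible outcome $(T,A\setminus T)$
determines the class of the $\binom{|T|}{h'}$ sets in $\binom Vh$ which agree with $A$
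outside $T$. Different outcomes give disjoint classes, because they disagree at an
element examined in both. An outcome has probability $|\HH'|/|\HH|$. Therefore
$\E[1/\mu(\HH')]\leq1/\mu(\HH)$, and Jensen's inequality gives
$\E\,\mu(\HH')^\rho\geq\mu(\HH)^\rho$. \qed

We next perform $d$ runs at the same time, on admissible families
$\HH_i\subseteq\binom V{h_i}$ with a common ordered ground set. Superscripts indicate
the run, and we omit the subscript $j$ when a single step is considered. In this
{\it joint run}, the vector $(z^1,\ldots,z^d)$ of each step is drawn, given the past,
by one of two rules.
\begin{itemize}
\item[(I)] Suppose that all runs examine the element. Put
$\bar\theta=(\theta^1+\cdots+\theta^d)/(d-1)$. The vector is zero with probability
$1-\bar\theta$. For each $i$, it has its only zero in position $i$ with probability
$\bar\theta-\theta^i$.
\item[(II)] Otherwise choose $\chi\in[d]$ uniformly and put $z^\chi=0$. For
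$i\neq\chi$, put $z^i=1$ independently with probability $\theta^i/q$.
\end{itemize}
Under rule (I), the bounds $|\theta^i-p|\leq\sigma p$ and (\ref{e-far}) give
\begin{equation}\label{e-interior}
1-\bar\theta\geq3\sigma,\qquad
\bar\theta-\theta^i\geq\frac{1-(2d-3)\sigma}{d-1}\,p\geq\frac pd .
\end{equation}
So both rules define probability distributions. Under both, $z^i=1$ with conditional
probability $\theta^i$, which depends only on the past of run $i$. Hence each run on
its own has the distribution described earlier. The vector is never $(1,\ldots,1)$,
and it has exactly one zero if all runs postpone the element.

We say that families $\HH_i\subseteq\binom V{h_i}$, $1\leq i\leq d$, are {\it free}
if there are no $A_i\in\HH_i$ with
\begin{equation}\label{e-free}
A_1\cap\cdots\cap A_d=\emptyset,\qquad
|A_1\cup\cdots\cup A_d|\leq\frac{h_1+\cdots+h_d}{d-1}+t .
\end{equation}
A single family $\F$ is free if $d$ copies of it are free.

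\begin{lemma}\label{l-joint}
If $\HH_1,\ldots,\HH_d$ are admissible and free, then in the joint run the probability
that all $d$ runs succeed is at most $\eps$. Consequently,
\[
\sum_{i=1}^d\mu(\HH_i)^\rho\leq d-1+(d+1)\eps .
\]
\end{lemma}

\noindent{\it Proof.} Call $v_j$ mixed if some run $i$ postpones it, while another run
$l$ examines it and has $z_j^l=1$. In that case $v_j\in T^{*i}$, an event determined
before step $j$, and $\theta_j^l\leq2p$. By Lemma \ref{l-run}, the expected number of
mixed elements is at most $2d^2C_1L$. So there are at most $pM$ of them, except with
probability $2d^2C_1/K\leq\eps$.

Suppose that all runs succeed and that at most $pM$ elements are mixed. Then there are
$A_i\in\HH_i$ such that $A_i\subseteq Z^i$, $A_i$ agrees with $Z^i$ outside $T^i$, and
$|A_i\cap T^i|\leq2pM$. The sets $Z^i$ have no common element, so neither do the $A_i$.
An element of $\bigcup A_i$ examined by all runs lies in exactly $d-1$ of the $A_i$.
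There are at most $\sum h_i/(d-1)$ such elements. Any other element of $\bigcup A_i$ is
mixed or lies in some $A_i\cap T^i$. Thus (\ref{e-free}) holds, a contradiction.

The expected number of successful runs is therefore at most $d-1+\eps$. The last
assertion now follows from Lemma \ref{l-run}. \qed

Lemma \ref{l-joint} already shows that a free family has density not much larger than
$p$. To identify a star we need the following bound on variances.

\begin{lemma}\label{l-var}
There is $\kappa>0$, depending only on $d$, with the following property. Consider one
step of a joint run, conditioned on the past, and let $a_1,\ldots,a_d$ be reals. Put
$a_i'=a_i$ if run $i$ postpones the element, and $a_i'=0$ otherwise. Then for each
$l\neq1$,
\[
\Var\Big(\sum_ia_iz^i\Big)\geq\kappa\big(\theta^1(a_1-a_1')^2+(a_1'-a_l')^2\big).
\]
\end{lemma}

\noindent{\it Proof.} Under rule (I) all $a_i'$ vanish. Let $a=\sum a_i$. The variance
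is half the mean squared difference of two independent samples. Comparing the zero
vector with the other $d$ vectors and using (\ref{e-interior}), we see that it is at
least
\[
\frac{3\sigma p}d\sum_i(a-a_i)^2=\frac{3\sigma p}d\Big((d-2)a^2+\sum_ia_i^2\Big)
\geq\frac\sigma d\,\theta^1a_1^2 .
\]
Under rule (II), put $\tilde a_i=a_i\theta^i/q$ and
$W=\sum_i\theta^i(a_i-a_i')^2$. For an examining run we have $1-\theta^i/q\geq3\sigma$.
Conditioning on $\chi$ shows that the variance equals
\[
\sum_ia_i^2\theta^i\Big(1-\frac{\theta^i}q\Big)+\Var(\tilde a_\chi)
\geq3\sigma W+\frac{(\tilde a_1-\tilde a_l)^2}{2d}.
\]
Finally, $(\tilde a_i-a_i')^2\leq2\theta^i(a_i-a_i')^2$ for every $i$. Hence
$(a_1'-a_l')^2\leq3(\tilde a_1-\tilde a_l)^2+6W$, and the lemma follows. \qed

We shall also use the biased version of the theorem of Friedgut, Kalai and Naor
\cite{fkn}; see \cite{nayar} or \cite[Theorem 3.3]{filmus-a}. It says that for every
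$q\in(0,1)$ and $\eta'>0$ there is $\delta>0$, independent of $N$, with the following
property. Let $w_1,\ldots,w_N$ be independent bits of mean $q$. If
$f:\{0,1\}^N\to\{0,1\}$ satisfies $\E(f(w)-\Lambda(w))^2\leq\delta$ for some affine
function $\Lambda$, then $f(w)$ agrees with one of $0,1,w_j,1-w_j$ with probability at
least $1-\eta'$.

\begin{lemma}\label{l-stab}
Let $n\geq M$, and let $\F\subseteq\binom{[n]}k$ be free with $\mu(\F)\geq p$. Then
there is an element $v$ such that $\F^0=\{A\in\F:v\notin A\}$ has fewer than
$p^R\binom nk$ members.
\end{lemma}

\noindent{\it Proof.} The family $\F$ is admissible. Order $[n]$ in any way, and let
$g=g(z_1,\ldots,z_n)$ be the indicator that a run on $\F$ succeeds. The constants
implicit in $O(\cdot)$ below depend only on $d$, and not on $\eps$ or $K$.

Consider the joint run on $d$ copies of $\F$, and let $S=g^1+\cdots+g^d$. By Lemmas
\ref{l-run} and \ref{l-joint} and by (\ref{e-rho}), we have $\Pr[S=d]\leq\eps$ and
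\begin{equation}\label{e-mean}
q-3\eps\leq\E g\leq q+\eps .
\end{equation}
Hence $\E|S-(d-1)|=\E(d-1-S)+2\Pr[S=d]\leq(3d+2)\eps$. So $\Var S=O(\eps)$.

Every real function $\psi$ of the bits of a single run has a martingale expansion
\[
\psi-\E\psi=\sum_j\psi_j(z_j-\theta_j),
\]
where $\psi_j$ depends only on $z_1,\ldots,z_{j-1}$. In the joint run, the terms
belonging to different steps remain orthogonal. Expand $\psi^1-\psi^2$ in this way, and
apply Lemma \ref{l-var} at each step with $l=3$ and
$(a_1,\ldots,a_d)=(\psi_j^1,-\psi_j^2,0,\ldots,0)$. This gives
\begin{equation}\label{e-poincare}
\E(\psi^1-\psi^2)^2\geq\kappa\sum_j\E\,\theta_j\psi_j^2\geq\kappa\Var\psi .
\end{equation}

Let $g_j$ be the coefficients in the expansion of $g$. Put $G_j=g_j$ if $v_j$ is
postponed, and $G_j=0$ otherwise. Applying Lemma \ref{l-var} with $l=2$ to the expansion
of $S$, we get
\[
\sum_j\E\,\theta_j(g_j-G_j)^2+\sum_j\E(G_j^1-G_j^2)^2\leq\frac{\Var S}\kappa=O(\eps).
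\]
By (\ref{e-poincare}) with $\psi=G_j$, it follows that $\sum_j\Var G_j=O(\eps)$.

Return to a single run. Let $w_j=z_j$ if $v_j$ is postponed, and otherwise let $w_j$ be a
new independent bit of mean $q$. Given everything before step $j$, the bit $w_j$ has mean
$q$. So $w_1,\ldots,w_n$ are independent. For
$\Lambda(w)=\E g+\sum_j(\E G_j)(w_j-q)$ we have
\[
g-\Lambda(w)=\sum_j(g_j-G_j)(z_j-\theta_j)+\sum_j(G_j-\E G_j)(w_j-q).
\]
Each of the two sums has orthogonal terms, so $\E(g-\Lambda(w))^2=O(\eps)$.

Let $f(w)$ be the indicator of $\Lambda(w)\geq\frac12$. Then
$|f-\Lambda|\leq|g-\Lambda|$ and $|f-g|\leq2|g-\Lambda|$. If $\eps$ is small enough, the
Friedgut-Kalai-Naor theorem shows that $g$ agrees with one of $0,1,w_j,1-w_j$ with
probability at least $1-\eta$. Since $q\geq\frac23$, (\ref{e-mean}) leaves only the
possibility $w_j$. Fix this index $j$ and let $v=v_j$.

If $v$ is examined, then $w_j$ is independent of the run, so it differs from $g$ with
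conditional probability at least $1/d$. Thus $v$ is examined with probability at most
$d\eta$, and
\begin{equation}\label{e-dict}
\Pr[\,v\mbox{ is postponed and }g=z_j\,]\geq1-(d+1)\eta .
\end{equation}

Suppose that $\F^0$ has density at least $p^R$ in $\binom{[n]}k$, so that it is
admissible. Consider the joint run on the free families $\F^0,\F,\ldots,\F$. The first
run always postpones $v$. Its success is independent of $z_j^1$, because no member of
$\F^0$ contains $v$. By Lemma \ref{l-run} and (\ref{e-rho}), it succeeds and has
$z_j^1=0$ with probability at least $(2^{-R}-\eps)/d$. If in addition the event in
(\ref{e-dict}) occurs in each of the other runs, then all runs postpone $v$. In that case
$z_j^2=\cdots=z_j^d=1$, and all runs succeed. This has probability at least
\[
\frac{2^{-R}-\eps}d-(d^2-1)\eta>\eps,
\]
contrary to Lemma \ref{l-joint}. \qed

The last lemma shows that the few sets outside the star cannot make up for the sets
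which they exclude from it.

\begin{lemma}\label{l-local}
Let $n>M$, and let $\F\subseteq\binom{[n]}k$ be free with $|\F|\geq\binom{n-1}{k-1}$. If
fewer than $p^R\binom nk$ members of $\F$ avoid the element $n$, then $\F$ is a complete
star.
\end{lemma}

\noindent{\it Proof.} Let $\F^0=\{A\in\F:n\notin A\}$. It suffices to derive a
contradiction from $\F^0\neq\emptyset$. We shall fix $d$ sets element by element, until
what remains of $\F^0$ is fairly dense or the ground set is small.

Put $r_j=\lfloor pj/q\rfloor$. For $j\geq1$, let $J_j=\emptyset$ if $r_j=r_{j-1}$.
Otherwise let $J_j$ consist of all $i\in[d]$ with $i\not\equiv r_j\pmod d$. Given distinct
$u_1,\ldots,u_j\in[n-1]$, define
\[
P_i=\{u_l:l\leq j,\ i\in J_l\},\qquad V=[n-1]\setminus\{u_1,\ldots,u_j\},\qquad N=|V|,
\]
and
\[
\HH_1=\{X\subseteq V:X\cup P_1\in\F\},\qquad
\HH_i=\{X\subseteq V:X\cup P_i\cup\{n\}\in\F\}\quad(2\leq i\leq d).
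\]
We regard $\HH_i$ as a subfamily of $\binom V{h_i}$, where $h_1=k-|P_1|$ and
$h_i=k-1-|P_i|$ for $i\geq2$. Since $|P_i|$ is within $2$ of $pj$, we have
$|h_i-pN|\leq3$. In particular, $pN/2\leq h_i\leq qN$ as long as $N\geq M$.

The families $\HH_1,\ldots,\HH_d$ are free. Indeed, each element of $\bigcup P_i$ lies in
exactly $d-1$ of the $P_i$. So sets satisfying (\ref{e-free}) would extend to $d$ members
of $\F$ with no common element, whose union has size at most
\[
\frac{\sum_i(h_i+|P_i|)}{d-1}+t+1=\frac{dk}{d-1}+t .
\]

Let $\gamma=\mu(\HH_1)$ and $\delta_i=1-\mu(\HH_i)$ for $i\geq2$. We choose the elements
$u_j$ so as to maintain
\begin{equation}\label{e-inv}
\sum_{i=2}^d\delta_i<\frac dp\,\gamma .
\end{equation}
At $j=0$, at most $|\F^0|$ of the $k$-sets containing $n$ are missing from $\F$. Hence
$\delta_i\leq\gamma(n-k)/k$, and (\ref{e-inv}) holds. At the next step, each $\HH_i$ is
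replaced by its link at $u_{j+1}$ or by the family of its members avoiding $u_{j+1}$. Which
of the two occurs does not depend on $u_{j+1}$. Both operations preserve the density on
average over $u_{j+1}\in V$. So some choice of $u_{j+1}$ preserves (\ref{e-inv}).

We stop as soon as $\gamma\geq p^R$ or $N=M$. Initially $\gamma<p^R/(1-p)\leq dp^R$. One
step multiplies $\gamma$ by at most $\max\{N/h_1,N/(N-h_1)\}\leq d/p$. Thus
$0<\gamma\leq dp^{R-1}$ when we stop. By (\ref{e-inv}), (\ref{e-rho}) and the choice of
$R$,
\begin{equation}\label{e-small}
\sum_{i=2}^d\delta_i<\frac dp\,\gamma^{\sigma/2}\gamma^\rho
\leq d^2p^{(R-1)\sigma/2-1}\gamma^\rho\leq\frac{\gamma^\rho}2 .
\end{equation}

\noindent Case 1. $\gamma\geq p^R$. By (\ref{e-small}), $\mu(\HH_i)\geq\frac12\geq p^R$ for
$i\geq2$. So all $d$ families are admissible. Moreover, $\gamma^\rho\geq2^{-R}$ by
(\ref{e-rho}). Hence
\[
\sum_{i=1}^d\mu(\HH_i)^\rho\geq\gamma^\rho+\sum_{i=2}^d(1-\delta_i)
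\geq d-1+2^{-R-1}>d-1+(d+1)\eps,
\]
contrary to Lemma \ref{l-joint}.

\noindent Case 2. $N=M$. Partition $V$ uniformly at random into $d$ parts of equal size, and
let $W_i$ be the complement of the $i$-th part. By Lemma \ref{l-kk}, $W_1$ contains a member
of $\HH_1$ with probability at least $\gamma^\rho$. For $i\geq2$, a uniform $h_i$-subset of
$W_i$ is uniform in $\binom V{h_i}$. So $W_i$ contains no member of $\HH_i$ with probability
at most $\delta_i$. By (\ref{e-small}), there is a partition for which every $W_i$ contains
some $A_i\in\HH_i$. These sets have no common element, and their union has at most
$d(pM+3)\leq t$ elements. This contradicts the fact that the families are free. \qed

We can now put the lemmas together.

\noindent{\it Proof of Theorem \ref{t-main}.} Let $C=\max\{(4d+2)K,\,5d\}$ and
$C_d=(d-1)(d-2)C$. If $k\leq C_dL$, then $c=2$, and the assertion is Theorem \ref{t-wf}. So
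assume that $k>C_dL$. Then $k>CL>5$, and
\[
s:=\frac{dk}{d-1}+CL<\frac{dk}{d-1}+\frac k{(d-1)(d-2)}=\frac{d-1}{d-2}\,k\leq2k .
\]
In particular, $s\leq ck$.

We claim that any $A_1,\ldots,A_d\in\F$, not necessarily distinct, that cover at most $s$
elements have a common element. As observed in \cite{lifshitz}, any $d-1$ of them have a
common element, since otherwise $(d-1)k\leq(d-2)s$. So if all $d$ had none, they would be
distinct and would form a $(d,c)$-cluster which is a $(d-1)$-simplex. This proves the claim.

Let $m=\lceil k/(d-1)\rceil$, so that $n-k\geq m$ and $k+m\leq s$. If
$n-k\leq(1+\frac1{8d})m$, the theorem follows from Lemma \ref{l-dense}.

Otherwise (\ref{e-far}) holds. Since $t\leq(4d+2)KL\leq CL$, the claim shows that $\F$ is
free. Also $k>CL\geq pM$, so $n>M$. Suppose that $|\F|\geq\binom{n-1}{k-1}$. By Lemma
\ref{l-stab}, some element is avoided by fewer than $p^R\binom nk$ members of $\F$. After
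relabelling we may take this element to be $n$. Lemma \ref{l-local} then shows that $\F$ is a
complete star, which proves the theorem. \qed

\end{document}
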